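\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of a Chebyshev criterion]
{A short proof of a Chebyshev criterion for families of integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34C07. Secondary 41A50}
\keywords{Chebyshev systems; Wronskians; Orthogonality; Melnikov functions.}

\begin{abstract}
This paper gives a short, self-contained proof of the Chebyshev criterion of Huang, Liang and Zhang for families of integrals, under its original hypotheses. The known proof evaluates the Wronskian of the family by an identity of Andr\'eief type. Here no Wronskian is evaluated. A failure of the Chebyshev property yields an orthogonality relation, and one cofactor expansion shows that this relation contradicts the hypothesis. The same relation gives the two specializations of the criterion without any multiple integral.
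\end{abstract}

\maketitle

\section{Introduction and statements of main results}

An ordered set $\{u_0,\dots,u_m\}$ of real functions on an open interval is a \emph{complete Chebyshev system} (CT-system) if, for every $k\le m$, each non-trivial linear combination of $u_0,\dots,u_k$ has at most $k$ zeros. It is an \emph{extended complete Chebyshev system} (ECT-system) if the same bounds hold when zeros are counted with multiplicities. Non-trivial means that some coefficient is non-zero, so linear independence is part of both notions. The bounds are always attained, because $k$ homogeneous linear conditions on $k+1$ coefficients have a non-zero solution.

In the study of planar differential systems these notions serve to bound the number of zeros of Melnikov functions, and hence the number of limit cycles born from a period annulus. Melnikov functions are integrals that can seldom be computed, so one wants to read the Chebyshev property from the integrands. Grau et al \cite{GMV} in 2011 did this for a class of Abelian integrals, by writing their Wronskians as multiple integrals. Gasull et al \cite{GLT} in 2012 treated the integrals of $g^j(1-yg)^{-\alpha}$ by means of Gram determinants. Gasull et al \cite{GGM} in 2020 deduced the Chebyshev property of certain definite integrals from that of two families occurring in their integrands. Huang et al \cite{HLZ} in 2020 found a criterion which allows several intervals and several kernels, and applied it to smooth and piecewise smooth systems. Our purpose is to simplify the proof of this last criterion.

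\medskip

We keep the setting of \cite{HLZ}. Fix open intervals $U,E_0,\dots,E_n$, analytic functions $f_{i,0},\dots,f_{i,m_i}$ on $E_i$, and analytic kernels $G_i(t,y)$ on $E_i\times U$. Consider the lexicographically ordered family
\[
\mathcal F=\{I_{i,j}:\ 0\le i\le n,\ 0\le j\le m_i\},\qquad
I_{i,j}(y)=\int_{E_i}f_{i,j}(t)G_i(t,y)\,dt,
\]
and put $M={\rm Card}(\mathcal F)-1$. Throughout, for $0\le l\le M$, the integrals of $f_{i,j}\partial_y^lG_i$ over $E_i$ are assumed to converge absolutely, and uniformly for $y$ in compact subintervals of $U$. Thus $I_{i,j}\in C^M(U)$ and
\begin{equation}\label{eq:der}
I_{i,j}^{(l)}(y)=\int_{E_i}f_{i,j}(t)\,\partial_y^lG_i(t,y)\,dt,\qquad 0\le l\le M.
\end{equation}

\begin{definition}\label{def}
An \emph{index set} is a set $\Lambda=\{(i,j):0\le i\le s,\ 0\le j\le k_i\}$ with $0\le s\le n$ and $0\le k_i\le m_i$. Write $N={\rm Card}(\Lambda)$ and $\Omega=E_0^{k_0+1}\times\cdots\times E_s^{k_s+1}$. For $\bm t=(t_{i,j})_{(i,j)\in\Lambda}\in\Omega$ and $y\in U$, set
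\begin{align*}
P(\bm t)&=\prod_{i=0}^s\det\big(f_{i,q}(t_{i,j})\big)_{0\le j,q\le k_i},\\
W(\bm t,y)&=\det\big(\partial_y^lG_i(t_{i,j},y)\big)_{0\le l<N,\ (i,j)\in\Lambda}.
\end{align*}
\end{definition}

In the terminology of \cite{HLZ}, $P$ is a product of discrete Wronskians and $W$ is the continuous Wronskian of the functions $G_i(t_{i,j},\cdot)$. The main theorem of that paper reads as follows.

\begin{theorem}[\cite{HLZ}]\label{thm1}
Assume that
\begin{itemize}
\item[{\rm(H)}] for every index set and every $y\in U$, the function $P\,W(\cdot,y)$ is not identically zero on $\Omega$ and does not change sign there.
\end{itemize}
Then $\mathcal F$ is an ECT-system on $U$.
\end{theorem}

Two special forms of the criterion are also given in \cite{HLZ}. The first concerns a single kernel on disjoint intervals.

\begin{theorem}[\cite{HLZ}]\label{thm2}
Let $E_0,\dots,E_n$ be pairwise disjoint subintervals of an open interval $E$, and let each $G_i$ be the restriction of one analytic function $G$ on $E\times U$. Assume that
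\begin{itemize}
\item[{\rm(H.1)}] $\{f_{i,0},\dots,f_{i,m_i}\}$ is a CT-system on $E_i$ for every $i$;
\item[{\rm(H.2)}] $\{G(\cdot,y),\partial_yG(\cdot,y),\dots,\partial_y^MG(\cdot,y)\}$ is a CT-system on $E$ for every $y\in U$.
\end{itemize}
Then $\mathcal F$ is an ECT-system on $U$.
\end{theorem}

The second is the form used there to construct Chebyshev families and to count limit cycles.

\begin{theorem}[\cite{HLZ}]\label{thm3}
In the setting of Theorem \ref{thm2}, let $G=(1-yg(t))^{-\alpha}$, where $g$ is analytic, non-constant and monotonic on $E$, and $1-yg(t)>0$ on $E\times U$. Assume that the real number $\alpha$ is not an integer in $(-M,0]$. If {\rm(H.1)} holds, then $\mathcal F$ is an ECT-system on $U$.
\end{theorem}

The proof of Theorem \ref{thm1} in \cite{HLZ} follows the method of \cite{GMV} and rests on the formula
\begin{equation}\label{eq:And}
\det\big(I_{i,j}^{(l)}(y)\big)_{0\le l<N,\ (i,j)\in\Lambda}
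=\frac1{(k_0+1)!\cdots(k_s+1)!}\int_\Omega P(\bm t)\,W(\bm t,y)\,d\bm t .
\end{equation}
This is a block version of the identity of Andr\'eief \cite{And}. Kuijlaars \cite{Kui} in 2009 combined that identity with a sign condition like (H) in the theory of multiple orthogonal polynomials. Block versions were also proved by Kozhan and Vaktn\"as \cite{KV} in 2024 and by Liu and Ortiz \cite[Lemma 1.2]{LO} in 2025. The shortest route to Theorem \ref{thm1} that we know from the literature is to carry out, in each block, the argument recalled by Forrester \cite[Section 2.2]{For}. One expands a determinant over the symmetric group, relabels the variables in every term and checks that the signs cancel, and then interchanges the integral with the other determinant.

Our proof needs none of these steps, and it neither uses nor proves \eqref{eq:And}. If $\mathcal F$ is not an ECT-system, then a linear combination of the rows of $W$ is orthogonal to the functions $f_{i,j}$. Once $W$ is expanded along this combination, each of the $N$ terms of $PW$ has integral zero in one of its variables, and this contradicts (H). There are no permutations, signs or changes of variables. The blocks require no separate treatment, since the only algebraic property of $P$ that we use is that, in each variable, it is a linear combination of the corresponding $f_{i,j}$. What we give up is the value of the Wronskian, which the criterion does not need.

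The ingredients are classical. The cancellation just described is akin to the rule that two Slater determinants are orthogonal when an orbital of one is orthogonal to all the orbitals of the other \cite{Sla}. Lemma \ref{lem:Rolle} below is the usual Wronskian test \cite{KS}, proved by the Derivation-Division algorithm; the earlier proof needs it too, and we include it for completeness. Our proof of Theorem \ref{thm2} is the count of sign changes used for Angelesco systems, see \cite[Section 2.3]{VA}, together with a standard fact on the zeros of Chebyshev systems \cite[Chapter I]{KS}. The contribution here is the observation that an orthogonality argument also works under the general hypothesis (H), which places no bound on the zeros of the integrands.

\medskip

Section 2 derives the orthogonality relation, and Section 3 deduces Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} from it.

\section{Preliminaries}

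\subsection{Chebyshev systems}
We say that a function \emph{vanishes to order $k$} at a point if its derivatives of orders $0,\dots,k-1$ are zero there.

\begin{lemma}\label{lem:Rolle}
Let $u_0,\dots,u_m\in C^m(U)$. Suppose that, for every $k\le m$, no non-trivial linear combination of $u_0,\dots,u_k$ vanishes to order $k+1$ at a point of $U$. Then $\{u_0,\dots,u_m\}$ is an ECT-system on $U$.
\end{lemma}

\begin{proof}
By hypothesis $u_0$ has no zeros, which settles the case $m=0$. We proceed by induction on $m$. For $u=\sum_{j=0}^k\lambda_ju_j$ with $1\le k\le m$, put
\[
Lu=(u/u_0)'=\lambda_1Lu_1+\cdots+\lambda_kLu_k .
\]
If $Lu$ vanishes to order $k$ at $y$, adjust $\lambda_0$ so that $u(y)=0$. Then $u$ vanishes to order $k+1$ at $y$, so $\lambda_1=\cdots=\lambda_k=0$. Hence $\{Lu_1,\dots,Lu_m\}$ satisfies the hypothesis, and is an ECT-system by induction.

Now if $u$ has $k+1$ zeros counted with multiplicities, then $Lu$ has $k$ by Rolle's theorem. This forces $\lambda_1=\cdots=\lambda_k=0$, and then $\lambda_0=0$.
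\end{proof}

\subsection{An orthogonality relation}

\begin{lemma}\label{lem:orth}
If $\mathcal F$ is not an ECT-system on $U$, then there are a point $y\in U$, an index set $\Lambda$ and real numbers $c_0,\dots,c_{N-1}$, not all zero, such that the functions $h_i(t)=\sum_{l=0}^{N-1}c_l\,\partial_y^lG_i(t,y)$ satisfy
\begin{equation}\label{eq:orth}
\int_{E_i}f_{i,j}(t)\,h_i(t)\,dt=0\qquad\text{for all }(i,j)\in\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Rolle}, for some $N$ a non-trivial combination of the first $N$ members of $\mathcal F$ vanishes to order $N$ at some $y\in U$. The subscripts of these members form an index set $\Lambda$. The square matrix $\big(I^{(l)}_{i,j}(y)\big)_{0\le l<N,\,(i,j)\in\Lambda}$ has dependent columns, so it has dependent rows. By \eqref{eq:der}, a relation $\sum_lc_lI^{(l)}_{i,j}(y)=0$ among its rows is exactly \eqref{eq:orth}.
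\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $\mathcal F$ is not an ECT-system. Take $y$, $\Lambda$, $c_l$ and $h_i$ from Lemma \ref{lem:orth}, scaled so that $c_r=1$ for some $r$. In the determinant $W=W(\bm t,y)$, add $c_l$ times row $l$ to row $r$ for every $l\ne r$. The entries of row $r$ become $h_i(t_{i,j})$, and expansion along this row gives
\begin{equation}\label{eq:exp}
P\,W=\sum_{(i,j)\in\Lambda}P(\bm t)\,h_i(t_{i,j})\,C_{i,j}(\bm t),
\end{equation}
where the cofactor $C_{i,j}$ does not depend on $t_{i,j}$.

As a function of $t_{i,j}$ alone, $P$ is a linear combination of $f_{i,0},\dots,f_{i,k_i}$. By \eqref{eq:orth}, the $(i,j)$ term of \eqref{eq:exp} therefore has integral zero with respect to $t_{i,j}$. This term is absolutely integrable on $\Omega$, being a linear combination of products with one integrable factor of the form $f_{p,q}\partial_y^lG_p$ for each variable. Fubini's theorem now gives $\int_\Omega PW\,d\bm t=0$. But $PW$ is continuous on the open set $\Omega$, and by (H) it keeps one sign and is not identically zero. This is a contradiction.
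\end{proof}

For disjoint intervals, \eqref{eq:orth} can be contradicted on a single interval, so there is no need to verify (H).

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $\mathcal F$ is not an ECT-system, and apply Lemma \ref{lem:orth}. The $h_i$ are restrictions of $h=\sum_{l<N}c_l\,\partial_y^lG(\cdot,y)$, which has at most $N-1$ zeros in $E$ by (H.2). Since $N=\sum_{i=0}^s(k_i+1)$ and the intervals are disjoint, some $E_i$ with $i\le s$ contains at most $k_i$ of these zeros. Let $\tau_1,\dots,\tau_r$, where $0\le r\le k_i$, be the points of $E_i$ at which $h$ changes sign. Choose a non-zero $\varphi$ in the span $V$ of $f_{i,0},\dots,f_{i,r}$ that vanishes at these points. By (H.1) it has no other zeros in $E_i$.

Moreover, $\varphi$ changes sign at each $\tau_p$. Otherwise we may assume that $\varphi>0$ on a punctured neighborhood of $\tau_p$. By (H.1), evaluation at $r+1$ distinct points is injective on $V$, and hence onto $\mathbb R^{r+1}$. So some $\psi\in V$ equals $1$ at $\tau_p$ and $0$ at the other $\tau_q$. For small $\varepsilon>0$, the function $\varphi-\varepsilon\psi$ is negative at $\tau_p$, has a nearby zero on each side of $\tau_p$, and vanishes at the other $\tau_q$. It thus has $r+1$ zeros, contrary to (H.1).

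Consequently $\varphi h$ keeps one sign on $E_i$ and has finitely many zeros there. Hence $\int_{E_i}\varphi h\,dt\ne0$, which contradicts \eqref{eq:orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $y\in U$ and put $z=g/(1-yg)$. The function $g$ is strictly monotonic, being analytic, monotonic and non-constant. Since $g=z/(1+yz)$, the function $z$ is injective on $E$. For $0\le l\le M$ we have
\[
\partial_y^lG=\alpha(\alpha+1)\cdots(\alpha+l-1)\,G\,z^l ,
\]
and the numerical factor is non-zero by the assumption on $\alpha$. For $k\le M$, a non-trivial combination of $G,\dots,\partial_y^kG$ is therefore the positive function $G$ times a non-zero polynomial in $z$ of degree at most $k$. It has at most $k$ zeros in $E$. So (H.2) holds and Theorem \ref{thm2} applies.
\end{proof}

\end{document}
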